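\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Lc}{L^{\infty}_{\mathrm{c}}}

\begin{document}

\title[Matrix-weighted bounds for Journ\'e operators]
{A short proof of the matrix-weighted bounds for Journ\'e operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
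Domelevo, Kakaroumpas, Petermichl and Soler i Gibert proved matrix-weighted
$L^2$ bounds for biparameter Journ\'e operators, and $L^p$ bounds for
paraproduct-free ones. We give a short proof that covers all Journ\'e operators
and all $1<p<\infty$, with powers of the $A_p$ characteristics no larger than
theirs. The weight is handled through the scalar kernel
$|W(x)^{1/p}W(y)^{-1/p}|$. This kernel is submultiplicative, which lets us
iterate one-parameter estimates and extrapolate as for scalar weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{list}{}{\setlength{\labelwidth}{62pt}\setlength{\leftmargin}{70pt}
\setlength{\itemsep}{.3pc}}
\item[$\1_E$, $|E|$] indicator function and Lebesgue measure of a set $E$;
\item[$\fint_E$] the mean value $|E|^{-1}\int_E$;
\item[$\La v,w\Ra$, $|v|$] inner product and norm of $\C^d$, whose standard
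basis is $e_1,\dots,e_d$;
\item[$|A|$] operator norm of a matrix, so that $|A|\le\sum_k|Ae_k|\le d|A|$;
\item[$\Lc$] bounded measurable $\C^d$-valued functions of compact support;
\item[$(f,g)$] the pairing $\int\La f(x),g(x)\Ra\dd x$;
\item[{$f[\f]$}] the vector $\int f(x)\f(x)\dd x$, for a real-valued
function $\f$;
\item[$L^p(W)$] the space with norm $(\int|W(x)^{1/p}f(x)|^p\dd x)^{1/p}$;
\item[$p'$, $W'$] the dual exponent $p/(p-1)$ and the dual weight $W^{-p'/p}$.
\end{list}

Constants implied by $\lesssim$ and $\sim$ depend only on $d$, on $p$, and on
any subscript shown.

\section{Introduction}

For $1<p<\infty$, the Hilbert transform is bounded on the space $L^p(w)$ of a
scalar weight $w$ exactly when
$\sup_I(\fint_Iw)(\fint_Iw^{-p'/p})^{p/p'}<\infty$. The analogous theorem for
matrix weights is due to S.~Treil and A.~Volberg \cite{TV} for $p=2$, and to
F.~Nazarov and Treil \cite{NT} and Volberg \cite{Vol} for general $p$. A maximal
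function suited to matrix weights was found by M.~Christ and M.~Goldberg
\cite{CG,Gol}.

In two parameters, intervals give way to rectangles, and the natural singular
integrals are those of J.-L.~Journ\'e \cite{Jou}. Their scalar weighted theory
goes back to R.~Fefferman and E.~M.~Stein \cite{FS} and to R.~Fefferman
\cite{Fef}. Later proofs \cite{BP,HPW} rest on the dyadic representation
theorem of H.~Martikainen \cite{Mar}.

K.~Domelevo, S.~Kakaroumpas, S.~Petermichl and O.~Soler i Gibert \cite{DKPS}
joined the two subjects by proving the estimates stated in
Corollary~\ref{c:DKPS} below. The case they left open, general operators with
$p\ne2$, was settled by E.~Vuorinen \cite{Vuo} and by Kakaroumpas and Soler i
Gibert \cite{KS}. Both works combine the results of \cite{DKPS} with the convex
set-valued extrapolation theory of M.~Bownik and D.~Cruz-Uribe \cite{BC}.
Boundedness in the paraproduct-free case has also been recovered by F.~Bu,
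Y.~Chen, T.~Hyt\"onen, D.~Yang and W.~Yuan \cite{BCHYY} from a general theory
of matrix-weighted function spaces.

We give a short direct proof of the following statement. The definitions are in
Sections \ref{s:background} and \ref{s:weights}.

\begin{thm}\label{t:main}
Let $T$ be a Journ\'e operator on $\R^2$, let $1<p<\infty$, and put
\[
\beta(p):=\frac92\cdot\frac{\max(3-p,\,2p-3)}{p-1}.
\]
If $W,U$ are $d\times d$ biparameter matrix $A_p$ weights with
$[W,U']_{A_p}<\infty$, then
\begin{align}
\|T\|_{L^p(W)\to L^p(W)}&\lesssim_T[W]_{A_p}^{\beta(p)},\label{e:one}\\
\|T\|_{L^p(U)\to L^p(W)}&\lesssim_T[W,U']_{A_p}^{1/p}
\min\big([W]_{A_p},[U]_{A_p}\big)^{\beta(p)}.\label{e:two}
\end{align}
\end{thm}

This contains the main theorem of \cite{DKPS}, whose exponents are as follows.
Let $\gamma(p):=\frac1{p-1}$ for $p\le2$ and
$\gamma(p):=\frac12+\frac1{p(p-1)}$ for $p>2$, and set
\[
\alpha_1(p):=\frac{2\gamma(p')}{p-1},\qquad \alpha_2(2):=\frac52,\qquad
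\alpha_2(p):=\frac2p+6\gamma(p)+\frac{4\gamma(p')}{p-1}\quad(p\ne2).
\]

\begin{cor}[{\cite[Theorem 1.1]{DKPS}}]\label{c:DKPS}
In the setting of Theorem \ref{t:main}, the estimates
\[
\|T\|_{L^p(W)\to L^p(W)}\lesssim_T[W]_{A_p}^{a+b},\qquad
\|T\|_{L^p(U)\to L^p(W)}\lesssim_T[W,U']_{A_p}^{1/p}[W]_{A_p}^{a}[U]_{A_p}^{b}
\]
hold in each of the following cases:
\begin{enumerate}
\item $T$ is paraproduct-free, $a=\alpha_1(p)$ and $b=\alpha_2(p)$;
\item $p=2$ and $a=b=5/2$.
\end{enumerate}
\end{cor}

The paraproduct-free assumption in (1) will play no role, and the total
exponent $5$ in (2) drops to $\beta(2)=9/2$. We do not claim that $\beta(p)$ is
optimal.

\subsection{Ideas of proofs}

The main obstacle described in \cite{DKPS} is that matrix-weighted maximal and
square functions turn vectors into scalars, so they cannot be composed. It is
overcome there with reducing matrices taken in one variable and chosen
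measurably in the other, sparse bounds for shifted square functions, and
several families of mixed operators. We use none of these, and no convex
set-valued functions. Three observations take their place.

First, the scalar kernel $\rho(x,y)=|W(x)^{1/p}W(y)^{-1/p}|$ satisfies
$\rho(x,y)\le\rho(x,z)\rho(z,y)$. The maximal operator $N$ with this kernel
sends scalars to scalars, and taking $z=(y_1,x_2)$ bounds it by a composition
of one-parameter operators. For $p=2$, a single square function then controls
every term in Martikainen's representation, uniformly in the complexity.

Second, since $N$ acts on scalar functions, the classical algorithm of
J.~L.~Rubio de Francia \cite{RdF} applies to it. Together with H\"older's
inequality, as in \cite{Duo}, it reduces every $p$ to $p=2$.

Third, the condition $[W,U']_{A_p}<\infty$ forces $L^p(U)$ to embed in
$L^p(W)$, as is familiar for scalar weights. The two-weight bound therefore
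follows from the one-weight bound.

Several ingredients are borrowed. Estimating paraproducts by square and maximal
functions through $H^1$--BMO duality follows \cite{HPW,DKPS}; see also
\cite{MPTT}. Lemma \ref{l:CS} is a variant of a Cauchy--Schwarz argument of
\cite{HLW} that is also used in \cite{DKPS}. The strong maximal bound and
biparameter matrix extrapolation are results of \cite{Vuo}, and another proof
of the former without convex sets is in \cite{BCHYY}. Extrapolating by
multiplying the weight with a scalar function goes back to \cite{BC}, where
that function comes from a set-valued maximal operator. We prove everything
that we need from these arguments.

Apart from John's ellipsoid theorem, we quote four results, all of which are
quoted in \cite{DKPS} as well. Two are unweighted: Theorem \ref{t:rep} and the
duality \eqref{e:H1}. The other two are the one-parameter estimates
\eqref{e:M} and \eqref{e:S}.

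\section{Background}\label{s:background}

\subsection{Dyadic grids and Haar systems}

Let $\cD^1,\cD^2$ be dyadic grids in $\R$. The rectangles $I\times J$ with
$I\in\cD^1$ and $J\in\cD^2$ form a \emph{product grid}. For an integer
$i\ge0$, let $\ch_i(I)$ be the set of dyadic subintervals of $I$ of length
$2^{-i}|I|$. For a pair $i=(i_1,i_2)$, let $\ch_i(I\times J)$ be the set of
products of a member of $\ch_{i_1}(I)$ and a member of $\ch_{i_2}(J)$. In both
cases $\ch_i(R)$ partitions $R$, and each member of the grid lies in $\ch_i(R)$
for exactly one $R$.

If $I_-,I_+$ are the halves of $I$, we write
\[
h_I:=|I|^{-1/2}(\1_{I_+}-\1_{I_-}),\qquad m_I:=|I|^{-1}\1_I,\qquad
\Delta_If:=f[h_I]\,h_I,
\]
and $h_{I\times J}:=h_I\otimes h_J$. For functions on $\R^2$, the projections
$\Delta^1_I$ and $\Delta^2_J$ act in the first and second variable
respectively.

\subsection{BMO and $H^1$}

Let $\cD$ be a dyadic grid in $\R$ or a product grid in $\R^2$. For a scalar
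sequence $a=(a_R)_{R\in\cD}$, let $\|a\|_{\BMO}^2$ be the supremum of
$|\Omega|^{-1}\sum_{R\subseteq\Omega}|a_R|^2$ over all nonempty open sets
$\Omega$ of finite measure. Dyadic $H^1$--BMO duality (see \cite{Ber,CF} for
the product case) states that, for every scalar sequence $(b_R)$,
\begin{equation}\label{e:H1}
\sum_{R\in\cD}|a_R||b_R|\lesssim\|a\|_{\BMO}
\int\Big(\sum_{R\ni x}\frac{|b_R|^2}{|R|}\Big)^{1/2}\dd x.
\end{equation}

\subsection{Journ\'e operators}

A \emph{Journ\'e operator} \cite{Jou} is a bounded operator $T$ on $L^2(\R^2)$
with two further properties. In each variable it is given, off the diagonal, by
a $\delta$-standard kernel whose values are $\delta$-Calder\'on--Zygmund
operators in the other variable. Moreover, its partial adjoint is bounded on
$L^2(\R^2)$. This is the class considered in \cite{DKPS}. We use the definition
only through Theorem \ref{t:rep}, and we let $T$ act on $\C^d$-valued functions
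coordinatewise.

\begin{df}
A \emph{model form} on the product grid $\cD$ built from $\cD^1,\cD^2$ is a
form $\Lambda(f,g)$ of one of the types below, or one obtained from these by
exchanging the two variables, by passing to $\overline{\Lambda(g,f)}$, or both.
The complexities $i,j$ are arbitrary.

A \emph{cancellative shift} is a form
\begin{equation}\label{e:shift}
\sum_{R\in\cD}\ \sum_{\substack{P\in\ch_i(R)\\Q\in\ch_j(R)}}
a_{PQR}\La f[h_P],g[h_Q]\Ra,\qquad |a_{PQR}|\le\frac{\sqrt{|P||Q|}}{|R|}.
\end{equation}
A \emph{full paraproduct} is one of the forms
\begin{align}
&\sum_{I\times J\in\cD}a_{I\times J}
\La f[m_I\otimes m_J],g[h_I\otimes h_J]\Ra,\label{e:standard}\\
&\sum_{I\times J\in\cD}a_{I\times J}
\La f[h_I\otimes m_J],g[m_I\otimes h_J]\Ra,\label{e:mixed}
\end{align}
where $\|a\|_{\BMO}\le1$. A \emph{partial paraproduct} is a form
\begin{equation}\label{e:partial}
\sum_{I\in\cD^1}\ \sum_{\substack{P\in\ch_i(I)\\Q\in\ch_j(I)}}\ \sum_{J\in\cD^2}
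a^{PQI}_J\La f[h_P\otimes m_J],g[h_Q\otimes h_J]\Ra,
\end{equation}
where $\|(a_J^{PQI})_{J\in\cD^2}\|_{\BMO}\le\sqrt{|P||Q|}/|I|$.
\end{df}

\begin{thm}[Martikainen \cite{Mar}]\label{t:rep}
For every Journ\'e operator $T$ there are a constant $C_T$ and a random model
form $\Lambda_\omega$, on a random product grid, such that
\[
(Tf,g)=C_T\,\mathbb{E}_\omega\Lambda_\omega(f,g),\qquad f,g\in L^2(\R^2;\C^d).
\]
\end{thm}

Here the sum over types and complexities, whose coefficients decay
geometrically, has been absorbed into the expectation. The types are explicit
in Martikainen's proof and are listed in \cite[Section 7]{HPW}; see also
\cite{LMV}. Journ\'e operators satisfy his hypotheses by \cite{Jou,Gra}. The
identity passes from a dense class to $L^2$ because model forms are uniformly
bounded on $L^2\times L^2$, and from $d=1$ to any $d$ by summing over
coordinates.

\section{Matrix $A_p$ weights in one and two parameters}\label{s:weights}

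A \emph{matrix weight} on $\R$ or $\R^2$ is a locally integrable function $W$
whose values are positive definite complex $d\times d$ matrices. Changing it on
a null set, we take it to be Borel and positive definite everywhere. For two
such weights and $1<p<\infty$, set
\[
[W,U']_{A_p}:=\sup_R\fint_R\Big(\fint_R|W(x)^{1/p}U(y)^{-1/p}|^{p'}\dd y
\Big)^{p/p'}\dd x,\qquad [W]_{A_p}:=[W,W']_{A_p}.
\]
On $\R$ the supremum is over intervals, and on $\R^2$ it is over all
axis-parallel rectangles. If $[W]_{A_p}<\infty$, then $W$ is a
\emph{one-parameter}, respectively \emph{biparameter}, \emph{$A_p$ weight}.

Given $W$ and $p$, we always write
\[
V:=W^{1/p},\qquad \rho(x,y):=|V(x)V(y)^{-1}|=|V(y)^{-1}V(x)|.
\]
For all points $x,y,z$ and all $v,w\in\C^d$ we have $\rho(x,x)=1$ and
\begin{gather}
\rho(x,y)\le\rho(x,z)\rho(z,y),\qquad
|V(x)v|\le\rho(x,y)|V(y)v|,\label{e:rho}\\
|\La v,w\Ra|=|\La V(x)v,V(x)^{-1}w\Ra|
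\le\rho(x,y)\,|V(y)v|\,|V(x)^{-1}w|.\label{e:pair}
\end{gather}
Since $|V(x)|\le\rho(x,y)|V(y)|$ and $|V(y)^{-1}|\le|V(x)^{-1}|\rho(x,y)$, the
condition $[W]_{A_p}<\infty$ by itself makes $W$ and $W'$ locally integrable.

The space $\Lc$ is dense in $L^p(W)$, so it is enough to bound operators on
$\Lc$. Also, for locally integrable $f$,
\begin{equation}\label{e:norming}
\|f\|_{L^p(W)}=\sup\{|(f,g)|:\ g\in\Lc,\ \|g\|_{L^{p'}(W')}\le1\},
\end{equation}
as one sees by testing with truncations of $|Vf|^{p-2}V^2f$.

We need two elementary lemmas. Part (1) of the first appears, up to a constant,
in \cite{DKPS}. The second is standard; see \cite{Gol,Rou}.

\begin{lm}\label{l:slice}
Let $W,U$ be matrix weights on $\R^2$.
\begin{enumerate}
\item For a.e.\ $t\in\R$, both $[W(\cdot,t)]_{A_p}$ and $[W(t,\cdot)]_{A_p}$
are at most $[W]_{A_p}$.
\item For a.e.\ $x\in\R^2$ we have
$|W(x)^{1/p}U(x)^{-1/p}|^p\le[W,U']_{A_p}$. In particular $[W]_{A_p}\ge1$.
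\end{enumerate}
\end{lm}

\begin{proof}
(1) By continuity of translations, $W(x_1,t+\e s)\to W(x_1,t)$ as $\e\to0$,
locally in $L^1$ of the variables $(x_1,t,s)\in\R^2\times[0,1]$. Choose
$\e_k\downarrow0$ along which the convergence holds almost everywhere. For
a.e.\ $t$, it then holds for a.e.\ $(x_1,s)$. Fix such a $t$ and any interval
$I$. The definition of $[W]_{A_p}$ on $I\times[t,t+\e_k]$ gives
\[
\fint_I\int_0^1\Big(\fint_I\int_0^1
\rho\big((x_1,t+\e_ks),(y_1,t+\e_kr)\big)^{p'}\dd r\dd y_1\Big)^{p/p'}
\dd s\dd x_1\le[W]_{A_p}.
\]
Matrix powers are continuous on positive definite matrices. So Fatou's lemma,
applied to the inner and then the outer integrals, gives the same inequality
with $\e_k$ replaced by $0$. This is the claim for $W(\cdot,t)$, and the other
one is symmetric.

(2) Argue in the same way with $W(x+\e s)$ and $U(x+\e s)$, where
$s\in[0,1]^2$, using the definition of $[W,U']_{A_p}$ on the squares
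$x+[0,\e_k]^2$.
\end{proof}

\begin{lm}\label{l:dual}
If $W$ is an $A_p$ weight, then $[W']_{A_{p'}}\sim[W]_{A_p}^{1/(p-1)}$.
\end{lm}

\begin{proof}
Fix $R$. By John's theorem, every norm on $\C^d$ is within a factor $\sqrt d$
of a Hilbert norm \cite[Proposition 1.2]{Gol}. So there are positive definite
$A,B$ with
\[
|Av|\sim\Big(\fint_R|Vv|^p\Big)^{1/p},\qquad
|Bv|\sim\Big(\fint_R|V^{-1}v|^{p'}\Big)^{1/p'},\qquad v\in\C^d.
\]
Summing over columns, we may replace $v$ by a matrix. Hence
$(\fint_R\rho(x,y)^{p'}\dd y)^{1/p'}\sim|BV(x)|=|V(x)B|$, and the $L^p$ mean of
this over $R$ is comparable to $|AB|$. Thus $[W]_{A_p}^{1/p}\sim\sup_R|AB|$.
Symmetrically, $[W']_{A_{p'}}^{1/p'}\sim\sup_R|BA|$, and $|BA|=|AB|$.
\end{proof}

\section{A scalar strong Christ--Goldberg maximal function}

For a one-parameter $A_p$ weight $W$ on $\R$, the Christ--Goldberg maximal
function is
\[
M_W\f(x):=\sup_{I\ni x}\fint_I|V(x)V(y)^{-1}\f(y)|\dd y.
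\]
J.~Isralowitz and K.~Moen \cite[Theorem 1.3]{IM} proved that
\begin{equation}\label{e:M}
\|M_W\f\|_{L^p(\R)}\lesssim[W]_{A_p}^{1/(p-1)}\|\f\|_{L^p(\R;\C^d)}.
\end{equation}
(They work with cubes in $\R^n$, $n\ge2$. Applying their bound to $W(x_1)$ and
$\f(x_1)\1_{[0,2L]}(x_2)$ gives \eqref{e:M} for the supremum over $|I|\le L$,
uniformly in $L$.)

Now let $W$ be a biparameter $A_p$ weight. For Borel functions
$u\colon\R^2\to[0,\infty]$ define
\begin{gather*}
Nu(x):=\sup_{I\times J\ni x}\fint_{I\times J}\rho(x,y)u(y)\dd y,\\
N_1u(x):=\sup_{I\ni x_1}\fint_I\rho\big(x,(y_1,x_2)\big)u(y_1,x_2)\dd y_1,
\end{gather*}
and define $N_2$ like $N_1$, but in the second variable. The intervals here are
open. Rational endpoints suffice, so these functions are again Borel.

\begin{prop}\label{p:N}
The operators $N_1,N_2$ have norm $\lesssim[W]_{A_p}^{1/(p-1)}$ on $L^p(\R^2)$,
and $N$ has norm $\lesssim[W]_{A_p}^{2/(p-1)}$.
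\end{prop}

\begin{proof}
Since $|A|\le\sum_k|Ae_k|$, we have
\[
N_1u(\cdot,t)\le\sum_{k=1}^dM_{W(\cdot,t)}\big(u(\cdot,t)e_k\big).
\]
Now \eqref{e:M}, Lemma \ref{l:slice}(1) and integration in $t$ give the bound
for $N_1$. The bound for $N_2$ is symmetric. If $x\in I\times J$, then
\eqref{e:rho} with $z=(y_1,x_2)$ gives
\[
\fint_{I\times J}\rho(x,y)u(y)\dd y
\le\fint_I\rho\big(x,(y_1,x_2)\big)
\fint_J\rho\big((y_1,x_2),y\big)u(y)\dd y_2\dd y_1.
\]
The inner mean is at most $N_2u(y_1,x_2)$. Hence $Nu\le N_1N_2u$.
\end{proof}

\section{A biparameter matrix-weighted square function}\label{s:square}

For a one-parameter $A_2$ weight $W$ and a dyadic grid $\cD$ in $\R$,
Hyt\"onen, Petermichl and Volberg \cite{HPV} proved that
\begin{equation}\label{e:S}
\sum_{I\in\cD}\|\Delta_If\|_{L^2(W)}^2\lesssim[W]_{A_2}^2\|f\|_{L^2(W)}^2.
\end{equation}

From here to the end of Section \ref{s:noncanc} we take $p=2$. We fix a
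biparameter $A_2$ weight $W$, grids $\cD^1,\cD^2$ and functions $f,g\in\Lc$.
For $I\in\cD^1$ and $J\in\cD^2$ put
\begin{align*}
F_{I,J}&:=|V\Delta_I^1\Delta_J^2f|,& F_{I,*}&:=N_2|V\Delta_I^1f|,\\
F_{*,J}&:=N_1|V\Delta_J^2f|,& F_{*,*}&:=N|Vf|,
\end{align*}
and collect these into the square function
\[
F:=\Big(\sum_{I,J}F_{I,J}^2+\sum_IF_{I,*}^2+\sum_JF_{*,J}^2
+F_{*,*}^2\Big)^{1/2}.
\]

\begin{lm}\label{l:F}
We have $\|F\|_{L^2}\lesssim[W]_{A_2}^2\|f\|_{L^2(W)}$. Moreover, for a.e.\
$x\in I\times J$,
\begin{equation}\label{e:coef}
\begin{aligned}
|V(x)f[h_I\otimes h_J]|&=|I|^{1/2}|J|^{1/2}F_{I,J}(x),\\
|V(x)f[h_I\otimes m_J]|&\le|I|^{1/2}F_{I,*}(x),\\
|V(x)f[m_I\otimes h_J]|&\le|J|^{1/2}F_{*,J}(x),\\
|V(x)f[m_I\otimes m_J]|&\le F_{*,*}(x).
\end{aligned}
\end{equation}
\end{lm}

\begin{proof}
By Lemma \ref{l:slice}(1) and Fubini's theorem, \eqref{e:S} holds on $\R^2$ for
each of the families $(\Delta^1_I)$ and $(\Delta^2_J)$. Together with
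Proposition \ref{p:N}, this gives
\begin{align*}
\|F_{I,*}\|_{L^2}^2+\sum_J\|F_{I,J}\|_{L^2}^2
&\lesssim[W]_{A_2}^2\|\Delta^1_If\|_{L^2(W)}^2,\\
\|F_{*,J}\|_{L^2}^2&\lesssim[W]_{A_2}^2\|\Delta^2_Jf\|_{L^2(W)}^2,\\
\|F_{*,*}\|_{L^2}^2&\lesssim[W]_{A_2}^4\|f\|_{L^2(W)}^2.
\end{align*}
Summing the first line over $I$ and the second over $J$, again by \eqref{e:S},
proves the norm bound.

The first line of \eqref{e:coef} is the definition of $F_{I,J}$. For the
second, note that $h_I(x_1)f[h_I\otimes m_J]=\fint_J\Delta_I^1f(x_1,y_2)\dd y_2$.
By \eqref{e:rho},
\[
|I|^{-1/2}|V(x)f[h_I\otimes m_J]|
\le\fint_J\rho\big(x,(x_1,y_2)\big)\,|V\Delta^1_If|(x_1,y_2)\dd y_2
\le F_{I,*}(x).
\]
The third line is symmetric, and the fourth follows in the same way from
$f[m_I\otimes m_J]=\fint_{I\times J}f$.
\end{proof}

Let $G_{I,J},G_{I,*},G_{*,J},G_{*,*}$ and $G$ be the same functions built from
$(g,W^{-1})$ in place of $(f,W)$. The kernel of $W^{-1}$ is $\rho(y,x)$, so
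$[W^{-1}]_{A_2}=[W]_{A_2}$. Thus \eqref{e:coef} also holds with $(V^{-1},g,G)$
in place of $(V,f,F)$, and
\begin{equation}\label{e:FG}
\|F\|_{L^2}\|G\|_{L^2}\lesssim[W]_{A_2}^4\|f\|_{L^2(W)}\|g\|_{L^2(W^{-1})}.
\end{equation}

\section{The cancellative terms}

The next lemma will be used both on $\R^2$ and on $\R$.

\begin{lm}\label{l:CS}
Let $W$ be an $A_2$ weight on $\R$ or $\R^2$, with kernel $\rho$, and let $\cD$
be a dyadic grid or a product grid accordingly. Suppose that numbers
$c_{PQ}\ge0$ and functions $\f_P,\psi_Q\ge0$, indexed by $P,Q\in\cD$, satisfy
\[
c_{PQ}\le\sqrt{|P||Q|}\,\rho(x,y)\f_P(y)\psi_Q(x)
\qquad\text{for a.e. }(x,y)\in Q\times P.
\]
Then, for all $i,j$,
\[
\sum_{R\in\cD}\sum_{\substack{P\in\ch_i(R)\\Q\in\ch_j(R)}}
\frac{\sqrt{|P||Q|}}{|R|}\,c_{PQ}
\le[W]_{A_2}^{1/2}\Big(\sum_{P\in\cD}\|\f_P\|_{L^2}^2\Big)^{1/2}
\Big(\sum_{Q\in\cD}\|\psi_Q\|_{L^2}^2\Big)^{1/2}.
\]
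\end{lm}

\begin{proof}
Averaging the hypothesis over $Q\times P$ and using Cauchy--Schwarz gives
\[
\sqrt{|P||Q|}\,c_{PQ}\le\|\rho\|_{L^2(Q\times P)}\|\f_P\|_{L^2}\|\psi_Q\|_{L^2}.
\]
For fixed $R$ the sets $Q\times P$ partition $R\times R$, and
$\|\rho\|_{L^2(R\times R)}\le[W]_{A_2}^{1/2}|R|$ by definition. By
Cauchy--Schwarz in $(P,Q)$, the inner sum is therefore at most
\[
[W]_{A_2}^{1/2}\Big(\sum_{P\in\ch_i(R)}\|\f_P\|_{L^2}^2\Big)^{1/2}
\Big(\sum_{Q\in\ch_j(R)}\|\psi_Q\|_{L^2}^2\Big)^{1/2}.
\]
Cauchy--Schwarz in $R$ finishes the proof.
\end{proof}

\begin{lm}\label{l:shift}
The form \eqref{e:shift} satisfies
$|\Lambda(f,g)|\le[W]_{A_2}^{1/2}\|F\|_{L^2}\|G\|_{L^2}$.
\end{lm}

\begin{proof}
By \eqref{e:pair} and the first line of \eqref{e:coef}, Lemma \ref{l:CS}
applies with $c_{PQ}=|\La f[h_P],g[h_Q]\Ra|$, $\f_{I\times J}=F_{I,J}$ and
$\psi_{I\times J}=G_{I,J}$.
\end{proof}

\section{The non-cancellative terms}\label{s:noncanc}

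\subsection{Full paraproducts}

\begin{lm}\label{l:full}
The forms \eqref{e:standard} and \eqref{e:mixed} satisfy
$|\Lambda(f,g)|\lesssim\|F\|_{L^2}\|G\|_{L^2}$.
\end{lm}

\begin{proof}
Write $\Lambda(f,g)=\sum_Ra_Rb_R$. For a.e.\ $x\in R=I\times J$, inequality
\eqref{e:pair} with $y=x$ and \eqref{e:coef} give, for the two forms
respectively,
\[
|R|^{-1/2}|b_R|\le F_{*,*}(x)G_{I,J}(x),\qquad
|R|^{-1/2}|b_R|\le F_{I,*}(x)G_{*,J}(x).
\]
In both cases $\sum_{R\ni x}|b_R|^2/|R|\le F(x)^2G(x)^2$. So \eqref{e:H1}
yields $|\Lambda(f,g)|\lesssim\int FG\le\|F\|_{L^2}\|G\|_{L^2}$.
\end{proof}

\subsection{Partial paraproducts}

\begin{lm}\label{l:partial}
The form \eqref{e:partial} satisfies
$|\Lambda(f,g)|\lesssim[W]_{A_2}^{1/2}\|F\|_{L^2}\|G\|_{L^2}$.
\end{lm}

\begin{proof}
Applying \eqref{e:H1} on $\R$ to the sum over $J$, we get
\begin{equation}\label{e:slices}
|\Lambda(f,g)|\lesssim\int_\R\ \sum_{I\in\cD^1}
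\sum_{\substack{P\in\ch_i(I)\\Q\in\ch_j(I)}}
\frac{\sqrt{|P||Q|}}{|I|}\,c_{PQ}(t)\dd t,
\end{equation}
where
\[
c_{PQ}(t):=\Big(\sum_{J\ni t}
\frac{|\La f[h_P\otimes m_J],g[h_Q\otimes h_J]\Ra|^2}{|J|}\Big)^{1/2}.
\]
Put $H_Q:=(\sum_JG_{Q,J}^2)^{1/2}$. For a.e.\ $t$ and a.e.\
$(x_1,y_1)\in Q\times P$, \eqref{e:pair} and \eqref{e:coef} give
\[
c_{PQ}(t)\le\sqrt{|P||Q|}\,\rho\big((x_1,t),(y_1,t)\big)\,
F_{P,*}(y_1,t)\,H_Q(x_1,t).
\]
Thus Lemma \ref{l:CS} applies to the weight $W(\cdot,t)$, with
$\f_P=F_{P,*}(\cdot,t)$ and $\psi_Q=H_Q(\cdot,t)$. In view of
Lemma \ref{l:slice}(1), the integrand in \eqref{e:slices} is at most
\[
[W]_{A_2}^{1/2}\|F(\cdot,t)\|_{L^2(\R)}\|G(\cdot,t)\|_{L^2(\R)}.
\]
It remains to apply Cauchy--Schwarz in $t$.
\end{proof}

\subsection{$L^2$ bounds for Journ\'e operators}

\begin{cor}\label{c:L2}
If $T$ is a Journ\'e operator and $W$ is a biparameter $A_2$ weight, then $T$
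and $T^*$ have norm $\lesssim_T[W]_{A_2}^{9/2}$ on $L^2(W)$.
\end{cor}

\begin{proof}
By Lemmas \ref{l:shift}, \ref{l:full}, \ref{l:partial} and \eqref{e:FG}, the
forms \eqref{e:shift}--\eqref{e:partial} satisfy
\[
|\Lambda(f,g)|\lesssim[W]_{A_2}^{9/2}\|f\|_{L^2(W)}\|g\|_{L^2(W^{-1})}.
\]
The right side is unchanged if we exchange the two variables, or exchange
$(f,W)$ with $(g,W^{-1})$. So the estimate holds for every model form, and by
Theorem \ref{t:rep} it holds for $(Tf,g)$ with an extra factor $|C_T|$. Now
\eqref{e:norming} gives the bound for $T$. Replacing $W$ by $W^{-1}$ gives the
bound for $T^*$.
\end{proof}

\section{$L^p$ bounds and two-weight bounds}

\begin{lm}\label{l:extra}
Let $1<p<2$, let $W$ be a biparameter $A_p$ weight, and let
$\|f\|_{L^p(W)}=1$. Then there is a biparameter $A_2$ weight $W_0$ such that,
for all measurable $g$,
\[
[W_0]_{A_2}\lesssim[W]_{A_p}^{(3-p)/(p-1)},\qquad \|f\|_{L^2(W_0)}\le1,\qquad
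\|g\|_{L^p(W)}\le2\|g\|_{L^2(W_0)}.
\]
\end{lm}

\begin{proof}
By Proposition \ref{p:N}, the norm of $N$ on $L^p$ is at most some
$\kappa\sim[W]_{A_p}^{2/(p-1)}$. Set
\[
u:=\sum_{k=0}^\infty(2\kappa)^{-k}N^k|Vf|.
\]
Then $|Vf|\le u$, $\|u\|_{L^p}\le2$ and $Nu\le2\kappa u$. Also $0<u<\infty$
a.e., because $N|Vf|>0$ and $u\in L^p$. Define $W_0:=u^{p-2}V^2$. Since $u$ is
scalar,
\[
|W_0(x)^{1/2}W_0(y)^{-1/2}|^2
=\rho(x,y)^p\Big(\frac{\rho(x,y)u(y)}{u(x)}\Big)^{2-p}.
\]
For a.e.\ $x$ in a rectangle $R$, H\"older's inequality with exponents
$\frac1{p-1}$ and $\frac1{2-p}$ bounds the mean of this over $y\in R$ by
\[
\Big(\fint_R\rho(x,y)^{p'}\dd y\Big)^{p-1}\Big(\frac{Nu(x)}{u(x)}\Big)^{2-p}
\le(2\kappa)^{2-p}\Big(\fint_R\rho(x,y)^{p'}\dd y\Big)^{p/p'}.
\]
Averaging over $x\in R$ gives $[W_0]_{A_2}\le(2\kappa)^{2-p}[W]_{A_p}$, which
is the first claim. Next,
\[
\|f\|_{L^2(W_0)}^2=\int|Vf|^2u^{p-2}\le\int|Vf|^p=1.
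\]
Finally, $|Vg|=|W_0^{1/2}g|\,u^{1-p/2}$, so H\"older's inequality gives
\[
\|g\|_{L^p(W)}\le\|g\|_{L^2(W_0)}\|u\|_{L^p}^{1-p/2}\le2\|g\|_{L^2(W_0)}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $p=2$, estimate \eqref{e:one} is Corollary \ref{c:L2}. Let $p<2$ and
$f\in\Lc$ with $\|f\|_{L^p(W)}=1$. With $W_0$ from Lemma \ref{l:extra},
\[
\|Tf\|_{L^p(W)}\le2\|Tf\|_{L^2(W_0)}\lesssim_T[W_0]_{A_2}^{9/2}
\lesssim[W]_{A_p}^{\beta(p)}.
\]
The same holds for $T^*$. For $p>2$ we have $\beta(p')=\frac92(2p-3)$, so
\eqref{e:norming} and Lemma \ref{l:dual} give
\[
\|T\|_{L^p(W)\to L^p(W)}=\|T^*\|_{L^{p'}(W')\to L^{p'}(W')}
\lesssim_T[W']_{A_{p'}}^{\beta(p')}\sim[W]_{A_p}^{\beta(p)}.
\]
This proves \eqref{e:one} for every biparameter $A_p$ weight.

By Lemma \ref{l:slice}(2), $\|g\|_{L^p(W)}\le[W,U']_{A_p}^{1/p}\|g\|_{L^p(U)}$
for all $g$. We may take $g=f$ after using \eqref{e:one} for $W$, or $g=Tf$
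before using \eqref{e:one} for $U$. The better of the two resulting bounds is
\eqref{e:two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:DKPS}]
Since $[W]_{A_p},[U]_{A_p}\ge1$ and $a,b\ge0$, it suffices to check that
$\beta(p)\le a+b$. For $p=2$ we have
$\beta(2)=\frac92=\alpha_1(2)+\alpha_2(2)<5$. For $p<2$ we have
$\gamma(p)=\frac1{p-1}$ and $\gamma(p')>\frac12$, while for $p>2$ we have
$\gamma(p)>\frac12$ and $\gamma(p')=p-1$. In both ranges,
\[
\alpha_1(p)+\alpha_2(p)>6\gamma(p)+\frac{6\gamma(p')}{p-1}
>9\max\Big(1,\frac1{p-1}\Big)>\beta(p).\qedhere
\]
\end{proof}

\end{document}
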